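\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Conditional Independence Testing for Discrete Distributions:\\ Optimal Sample Complexity at Every Error Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many observations are needed to test conditional independence of discrete random variables against alternatives separated in $L_1$ distance. Existing optimality results for this problem treat the error probabilities as constants, and the tests known to be optimal for large alphabets split the sample. We determine the sample complexity, up to universal constants, as a joint function of the three alphabet sizes, the separation, and the type I and II errors. It is attained by a Monte Carlo permutation test that uses neither sample splitting nor Poissonization. We also answer two questions of Kim, Neykov, Balakrishnan and Wasserman: their \texttt{wUCI}-test is rate optimal, whereas the permutation $\chi^2$- and $G$-tests are not.
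\end{abstract}

\section{Introduction}

Conditional independence (CI) tests are seldom run one at a time. Learning a graphical model may take thousands of them, and each must then have very small error probabilities. It therefore matters how the required sample size grows as the type I error $\alpha$ and the type II error $\beta$ decrease, and whether a test that is easy to calibrate achieves the best growth.

For fixed $\alpha$ and $\beta$, the discrete problem is well understood. \citet{CDKS} gave an upper bound for all alphabet sizes and matched it in several regimes, and \citet{SMST} have recently supplied optimal lower bounds for the remaining ones. The main theorems of \citet{KNBW} show that this upper bound survives when Poisson sampling is replaced by a fixed sample size and the critical value is replaced by Monte Carlo permutations. For large alphabets, the test covered by those theorems reserves part of the data to estimate weights. The test they use in practice, called \texttt{wUCI}, does not, and they ask whether it, or any other test without sample splitting, has the same guarantee. They also ask whether permutation calibration makes the $\chi^2$- and $G$-tests optimal.

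Our contributions are as follows. (i)~Theorems~\ref{thm:upper} and~\ref{thm:lower} identify the optimal sample complexity in all six parameters. Repeating a test and taking a majority vote costs a factor $L=\log(1/(\alpha\beta))$. The true cost is $L^{1/8}$, $L^{1/7}$, $L^{1/4}$, $L^{1/3}$ or $L^{1/2}$, depending on the regime, until a dimension-free term linear in $L$ takes over. (ii)~The unmodified \texttt{wUCI}-test is optimal at fixed errors, and remains so until $\alpha\beta$ is exponentially small in the number of strata. A capped version covers all smaller errors. (iii)~These guarantees hold with the smallest number of permutations at which rejection is possible. (iv)~Proposition~\ref{prop:chi} shows that the permutation $\chi^2$- and $G$-tests can have vanishing power while \texttt{wUCI} has power tending to one.

The closest work on small error probabilities is \citet{DGKPP}, who settle unconditional independence testing with $\alpha=\beta$. Our theorems contain their rate as the case of one stratum. \citet{KBW} obtain logarithmic dependence on $\alpha$ for permutation tests, with polynomial dependence on $\beta$. \citet{Kim26} derives lower bounds for separately prescribed errors from the two directed Kullback--Leibler divergences, as we do, with applications that include uniformity testing. Local permutation tests for CI are studied by \citet{KNBW22}, and separation in conditional mutual information by \citet{SST}.

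Several of our ingredients are borrowed. The weights descend from the flattening of \citet{DK}, and dividing by an observed cell count goes back to the closeness test of \citet{CDVV}. Our lower bounds combine the perturbations of \citet{Pan}, the use of heavy symbols as noise in \citet{DK}, and the noise strata and three-moment matching of \citet{CDKS}. In view of \citet{SMST}, we claim no novelty for the lower bound at fixed errors, and our constructions may overlap with theirs.

\paragraph{Organization.} Section~\ref{sec:back} formulates the problem and Section~\ref{sec:stat} defines the statistics. Section~\ref{sec:results} states the results, and Section~\ref{sec:disc} lists what remains open. The appendices contain the lemmas and proofs.

\paragraph{Notation.} We write $[m]=\{1,\dots,m\}$ and $(m)_j=m(m-1)\cdots(m-j+1)$, and use $\wedge,\vee$ for minimum and maximum. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide universal constants only. The universal constant $C$ may change from line to line. The letter $e$ denotes an expected cell count, never Euler's number.

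\section{Background}\label{sec:back}

\subsection{Setting the stage}
We observe $n$ i.i.d.\ copies of $(X,Y,Z)$ with law $p$ on $[\ell_1]\times[\ell_2]\times[d]$, where $\ell_1\ge\ell_2\ge2$ without loss of generality. Let $\mathcal P_0$ be the set of laws under which $X$ and $Y$ are independent given $Z$. We test
\[
H_0:p\in\mathcal P_0\quad\text{against}\quad H_1:p\in\mathcal P_1(\eps)=\Big\{p:\inf_{p'\in\mathcal P_0}\|p-p'\|_1\ge\eps\Big\}.
\]
A test \emph{has errors} $(\alpha,\beta)$ if it rejects with probability at most $\alpha$ on $\mathcal P_0$ and at least $1-\beta$ on $\mathcal P_1(\eps)$. The optimal sample complexity $n^\star$ is the least $n$ for which such a test exists. Throughout, $0<\eps\le1$, $\alpha,\beta>0$, $\alpha+\beta\le1/2$, and
\[
k=\ell_1\ell_2,\qquad L=\log\frac1{\alpha\beta}.
\]
The rate that we establish is $N(L)=\max_{1\le j\le5}N_j$, where
\begin{equation}\label{eq:rate}
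\begin{gathered}
N_1=\min\bigg\{\frac{d^{7/8}k^{1/4}L^{1/8}}{\eps},\ \frac{d^{6/7}k^{2/7}L^{1/7}}{\eps^{8/7}}\bigg\},\qquad
N_2=\frac{d^{3/4}k^{1/2}L^{1/4}}{\eps},\\
N_3=\frac{d^{2/3}\ell_1^{2/3}\ell_2^{1/3}L^{1/3}}{\eps^{4/3}},\qquad
N_4=\frac{\sqrt{dkL}}{\eps^2},\qquad N_5=\frac{L}{\eps^2}.
\end{gathered}
\end{equation}
The bound of \citet{CDKS} and \citet{KNBW} is $N(1)$.

\subsection{Local permutation tests}
Let $D_z$ consist of the pairs $(X_i,Y_i)$ with $Z_i=z$, and let $\sigma_z$ be its size. A \emph{local permutation} shuffles the $Y$ values uniformly within each $D_z$, independently across $z$. Given a statistic $T$, recompute it after $B$ independent local permutations to obtain $T_1,\dots,T_B$. The permutation test rejects when
\begin{equation}\label{eq:pval}
\frac1{B+1}\bigg\{1+\sum_{j=1}^B\one(T_j\ge T)\bigg\}\le\alpha .
\end{equation}
Under $H_0$ the variables $T,T_1,\dots,T_B$ are exchangeable, so the test has level $\alpha$.

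\section{Test statistics}\label{sec:stat}

\subsection{Leave-four-out weights}
Consider one stratum $D$ of size $\sigma$ and one cell $(q,r)$ of its contingency table. Let $a$ be the cell count, $x$ the total of row $q$, and $y$ the total of column $r$. Collapsing the other rows and columns gives a $2\times2$ table with entries
\[
a,\qquad b=x-a,\qquad c=y-a,\qquad f=\sigma-x-y+a .
\]
Put $e=xy/\sigma$ and
\[
A_0=(a)_2(f)_2,\qquad A_1=abcf,\qquad A_2=(b)_2(c)_2 .
\]
For a positive weight $w(j)=w(j;x,y,\sigma)$, define
\begin{equation}\label{eq:tw}
t_w(D)=\frac{\sigma^2}{(\sigma)_4}\sum_{q,r}\big\{A_0\,w(a)-2A_1\,w(a+1)+A_2\,w(a+2)\big\}
\end{equation}
if $\sigma\ge4$, and $t_w(D)=0$ otherwise. The CI statistic is $T_w=\sum_z t_w(D_z)$.

Weights computed from the same data would ordinarily introduce a bias of unknown sign. That does not happen here. Each of $A_0,A_1,A_2$ counts quadruples with exactly two members in row $q$ and two in column $r$, so the weight attached to a quadruple is a function of the \emph{other} observations.

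\begin{proposition}[Exact mean]\label{prop:mean}
Let $\sigma\ge4$. For any data, $t_w$ has mean zero under a uniform permutation of the $Y$ values. If $D$ is an i.i.d.\ sample from $p_{X,Y}$, then
\[
\mE\, t_w(D)=\sigma^2\sum_{q,r}\{p_{X,Y}(q,r)-p_X(q)p_Y(r)\}^2\;\mE\, w(\tilde a+2;\tilde x+2,\tilde y+2,\sigma),
\]
where $\tilde a,\tilde x,\tilde y$ are the counts among the last $\sigma-4$ observations.
\end{proposition}

\subsection{Weighted and capped statistics}
Let $m_i=\sigma\wedge\ell_i$ and
\[
\omega=\sqrt{m_1m_2},\qquad J=\Big(1+\frac{m_1x}{\sigma}\Big)\Big(1+\frac{m_2y}{\sigma}\Big),\qquad \kappa=1+\frac\sigma k+\frac{\sigma d}{n}.
\]
We use the weights
\[
w_1=\frac{\omega}{\sigma J},\qquad w_2(j)=\frac1{j+\kappa J}.
\]
The statistic $T_{w_1}$ is exactly the statistic $T_W^\dagger$ of \citet{KNBW}; see Appendix~\ref{app:mean}. Its permutation test is the \texttt{wUCI}-test. The weight $w_2$ decreases with the cell count, which caps the influence of a crowded cell. We call the permutation test based on $T_{w_2}$ the \texttt{cUCI}-test. The \emph{combined test} runs both at level $\alpha/2$ and rejects if either does. Neither statistic depends on $\eps$, $\alpha$ or $\beta$.

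\subsection{Linear time computation}
The summand of an empty cell in \eqref{eq:tw} depends only on $(x,y)$. The row totals take at most $\sqrt{2\sigma}$ distinct positive values, and so do the column totals. We may therefore evaluate the sum as if all cells were empty, grouping equal totals, and then correct the at most $\sigma$ occupied cells. With hashing, each statistic takes $O(n)$ operations.

\section{Theoretical results}\label{sec:results}

\subsection{Sample complexity without sample splitting}

\begin{theorem}[Permutation tests]\label{thm:upper}
There is a universal constant $C$ such that the following hold.
\begin{enumerate}
\item If $B+1\ge1/\alpha$ and $n\ge C\,N(L\vee L^2/d)$, the \texttt{wUCI}-test has errors $(\alpha,\beta)$.
\item If $B+1\ge1/\alpha$, $L\ge d$ and $n\ge C\,N(L)$, the \texttt{cUCI}-test has errors $(\alpha,\beta)$.
\item If $B+1\ge2/\alpha$ and $n\ge C\,N(L)$, the combined test has errors $(\alpha,\beta)$.
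\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For fixed $\alpha,\beta$, the first statement gives \texttt{wUCI} the sample complexity $N(1)$ for all $\ell_1,\ell_2,d,\eps$. This answers the first question of \citet{KNBW}. When $L\le d$, the requirement is simply $n\ge C\,N(L)$.
\item The test \eqref{eq:pval} cannot reject if $B+1<1/\alpha$, so the condition on $B$ is necessary. Theorem~2 of \citet{KNBW} requires $B\ge8\alpha^{-2}\log(4/\beta)$.
\item The proof rests on a deterministic bound for the effect of deleting one observation (Lemma~\ref{lem:self}). This one bound controls both the sampling distribution and the permutation distribution.
\end{itemize}
\end{remark}

\subsection{Matching lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
There is a universal constant $\eps_0>0$ such that, for $\eps\le\eps_0$, every test with errors $(\alpha,\beta)$ uses $n\gtrsim N(L)$ observations. Consequently
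\[
n^\star\asymp N(L)
\]
uniformly over $\ell_1\ge\ell_2\ge2$, $d\ge1$, $\eps\le\eps_0$ and $\alpha+\beta\le1/2$.
\end{theorem}

In particular, making just one of the two errors small is as costly, up to a constant, as making both small.

\subsection{Sub-optimality of permutation $\chi^2$- and $G$-tests}
The $\chi^2$ and $G$ statistics for CI are the sums over strata of $\sum_{q,r}(a-e)^2/e$ and $2\sum_{q,r}a\log(a/e)$, with undefined terms set to zero. Their poor behavior in sparse tables has been noted by \citet{Hab} and \citet{BS}. The next result shows that permutation calibration does not cure it.

\begin{proposition}\label{prop:chi}
Let $\ell_1=\ell_2=2$ and $\eps=1/25$, and fix $\alpha$. If $n/d\to0$ and $n^3/d^2\to\infty$, then the worst-case power of the permutation $\chi^2$- and $G$-tests over $\mathcal P_1(\eps)$ tends to zero, for any choice of $B$.
\end{proposition}

For $n\asymp d^{9/10}$, Theorem~\ref{thm:upper} shows that the worst-case power of \texttt{wUCI} tends to one. This answers the second question of \citet{KNBW} in the negative.

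\section{Discussion}\label{sec:disc}
We have characterized the sample complexity of discrete CI testing at all error levels and attained it with permutation tests. Some limitations remain. Our universal constants are far from sharp, and the lower bound is proved only for $\eps$ below a constant. We do not know the exact range of $L$ beyond $d$ in which \texttt{wUCI} alone is optimal. The statistics use the nominal alphabet sizes, and adaptation to smaller effective sizes is open. Finally, Monte Carlo calibration needs about $1/\alpha$ permutations. The deterministic threshold in Appendix~\ref{app:upper} gives the same rate in linear time, but involves an unspecified constant.

\appendix

\section{Lemmas}

\subsection{Lemmas for the upper bound}
For a statistic $t$ of one stratum, write $\delta_it(D)=t(D)-t(D\setminus i)$ for the effect of deleting observation $i$. The number $n$ in $\kappa$ is held fixed. Let $v\ge1$ be nondecreasing. We say that a pair $(t,t')$ of statistics of the form \eqref{eq:tw} is \emph{$v$-bounded} if, for every $D$ of size $\sigma\ge4$,
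\begin{equation}\label{eq:vb}
\max_i\big(|\delta_it|+|\delta_it'|\big)\le C,\qquad \sum_i\big\{(\delta_it)^2+(\delta_it')^2\big\}\le C\{v(\sigma)+t'(D)\}.
\end{equation}
We need one auxiliary weight, $w_3(j)=(1+j+e)\,w_1^2$.

\begin{lemma}[Self-bounding]\label{lem:self}
The pair $(t_{w_1},t_{w_3})$ is $v$-bounded with $v\equiv C$. The pair $(t_{w_2},t_{w_2})$ is $v$-bounded with $v(\sigma)=C\min\{k,\ 1+\sigma/\ell_2+\sigma n/(dk)\}$.
\end{lemma}

\begin{lemma}[Concentration]\label{lem:conc}
Let $(t,t')$ be $v$-bounded, let $T,T'$ be the sums of $t,t'$ over strata, and suppose that $\sum_{z:\sigma_z\ge4}v(\sigma_z)\le V$ for all data. Under i.i.d.\ sampling, and also under a local permutation of any fixed data,
\[
\mP\Big(|T-\mE T|>C\sqrt{(2V+\mE T')u}+Cu\Big)\le2\exp(-u)\qquad\text{for all }u>0.
\]
\end{lemma}

The proof uses two published inequalities. Write $\Ent(g)=\mE[g\log g]-\mE g\,\log\mE g$. First, if $F$ is a function of independent variables and $F_i$ is any function of all but the $i$th, then \citep[Theorem~6.6]{BLM}
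\begin{equation}\label{eq:lsi1}
\Ent(\exp F)\le\sum_i\mE\big[\exp(F)\,\{\exp(F_i-F)-(F_i-F)-1\}\big].
\end{equation}
Second, if $F$ is a function of a uniform permutation of $[\sigma]$ and $F^{ij}$ is its value after positions $i$ and $j$ are swapped, then \citep{GQ,BT}
\begin{equation}\label{eq:lsi2}
\Ent(\exp F)\le\frac C\sigma\sum_{i\ne j}\mE\big[(F-F^{ij})(\exp F-\exp F^{ij})\big].
\end{equation}

\subsection{Lemmas for the lower bound}
Let $\Lambda$ be a nonnegative array on $[\ell_1]\times[\ell_2]\times[d]$, with total mass $|\Lambda|$ and slices $\Lambda_z$. Let $\Pi\Lambda_z$ be the rank-one matrix with the same row and column sums as $\Lambda_z$, and put $\Delta(\Lambda)=\sum_z\|\Lambda_z-\Pi\Lambda_z\|_1$. The first lemma is a form of an estimate in \citet{CDKS}.

\begin{lemma}[Distance]\label{lem:dist}
Every law $p$ satisfies $\Delta(p)/4\le\inf_{p'\in\mathcal P_0}\|p-p'\|_1\le\Delta(p)$.
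\end{lemma}

We observe independent Poisson counts whose array of means $\Lambda$ is random. It consists of a fixed part and $K$ independent \emph{units}, all on disjoint sets of cells. Up to relabeling, the units share a \emph{null prior} and an \emph{alternative prior}. Let $P$ and $Q$ be the corresponding marginal laws of the counts in one unit.

\begin{lemma}[Reduction]\label{lem:red}
Assume that $|\Lambda|\ge2n$ always, and that $\Lambda/|\Lambda|\in\mathcal P_0$ when all units follow the null prior. When each unit follows the equal mixture of the two priors, assume that
\begin{enumerate}
\item $\mP(|\Lambda|>4n)\le\exp(-n/6)$;
\item $\Delta(\Lambda)$ is a sum of $K$ independent variables in $[0,\bar\Delta]$, each with mean at least $\bar\Delta/8$, where $K\bar\Delta\ge256\,n\eps$.
\end{enumerate}
There is a universal $C_*\ge2$ such that, if $K\wedge n\ge C_*L$ and some test based on $n$ observations has errors $(\alpha,\beta)$, then $K\cdot\KL(Q\|P)\gtrsim L$.
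\end{lemma}

For even $h\ge2$, a \emph{balanced vector} is a uniformly random $\xi\in\{\pm1\}^h$ with sum zero. A \emph{spiked law} is the equal mixture of the uniform law on $[h]$ and a point mass at a uniformly random location. Let $R$ be the marginal law of $j$ draws from a spiked law. For $u\in[h]^j$ and $I\subseteq[j]$, put $\phi_I(u)=\mE\prod_{i\in I}\xi(u_i)$.

\begin{lemma}[Spikes hide signs]\label{lem:hide}
For nonempty $I$, we have $\sum_u\{h^{-j}\phi_I(u)\}^2/R(u)\le9^j/h^2$. If $|I|=1$, then $\phi_I=0$.
\end{lemma}

A \emph{group} of size $h$ is a pair $(\pi,\xi)$ of a law and a vector on $[h]$. A \emph{random group} is, with equal probabilities, either \emph{flat} ($\pi$ is uniform and $\xi$ is balanced) or \emph{spiked} ($\pi$ is spiked and $\xi=0$). A \emph{plain group} is the flat group of size two with $\xi=(1,-1)$ fixed.

A \emph{block unit} has $g_1$ random row groups $(\pi_s,\xi_s)$ of size $h_1$, and $g_2$ column groups $(\pi'_{s'},\xi'_{s'})$ of size $h_2$ that are all random or all plain. It also has uniform signs $\zeta_{ss'}$, and all of these objects are independent. Under the alternative prior, cell $(u,u')$ of block $(s,s')$ has mean
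\[
\mu\,\pi_s(u)\,\pi'_{s'}(u')\,\{1+\gamma\,\zeta_{ss'}\,\xi_s(u)\,\xi'_{s'}(u')\},\qquad 0<\gamma\le1 .
\]
The null prior sets $\gamma=0$. Within each block, the perturbation has zero row and column sums.

\begin{lemma}[Block units]\label{lem:block}
If $\mu\le8/(g_1\vee g_2)$, then $\KL(Q\|P)\lesssim g_1g_2\,\mu^2\gamma^4/(h_1h_2)^2$.
\end{lemma}

\section{Proofs}
Define
\[
\tau=\frac{n^2\eps^2}{dk},\qquad \Xi=\sqrt d+\sqrt{\frac n{\ell_2}}+\frac n{\sqrt{dk}}.
\]
Rearranging \eqref{eq:rate} shows that $n\gtrsim N_1$, $n\gtrsim N_2\vee N_3\vee N_4$ and $n\gtrsim N_5$ are equivalent, respectively, to
\[
\text{(I)}\ \ \tau\Big(\frac{n\eps}d\Big)^2\gtrsim\sqrt{(n\wedge d)L},\qquad
\text{(II)}\ \ \tau\gtrsim\Xi\sqrt L,\qquad
\text{(III)}\ \ n\eps^2\gtrsim L .
\]
The constants in (I)--(III) tend to infinity with $n/N(L)$.

We also record some bounds on the weights. They follow from $J\ge1$, $J\ge m_1x/\sigma$, $J\ge\omega^2e/\sigma$ and $m_1\ge m_2$, after separating the cases $\sigma\le\ell_2$, $\ell_2<\sigma\le\ell_1$ and $\sigma>\ell_1$:
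\begin{equation}\label{eq:w}
\frac1{w_1}\ge1\vee e\vee x,\qquad w_1^2\le\frac1{\sigma e},\qquad \kappa J\ge1\vee e,\qquad \frac{\sigma^2}{\omega^2}\le1+\frac\sigma{\ell_2}+\frac{\sigma^2}k .
\end{equation}
In particular, $w_3(j)\le3w_1$ for $j\le x$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
The level is guaranteed by exchangeability, so fix $p\in\mathcal P_1(\eps)$.

\paragraph{Reduction to the mean.}
By Lemma~\ref{lem:self}, we may apply Lemma~\ref{lem:conc} with
\[
(T,T',V)=\big(T_{w_1},T_{w_3},C(n\wedge d)\big)\quad\text{or}\quad(T,T',V)=\big(T_{w_2},T_{w_2},C(dk\wedge\Xi^2)\big).
\]
In both cases Proposition~\ref{prop:mean} gives $0\le\mE T'\le3\mE T$, and both permutation means are zero. Take $u=L+\log8$ and $t_*=C(\sqrt{Vu}+u)$. For any data, a permuted statistic exceeds $t_*$ with probability at most $\alpha\beta/4$. Also $\mP(T\le t_*)\le\alpha\beta/4$, provided that
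\begin{equation}\label{eq:goal}
\mE T\ge C(\sqrt{VL}+L)
\end{equation}
for a large enough $C$. The test fails to reject only if at least $\lfloor\alpha(B+1)\rfloor\ge\alpha(B+1)/2$ of the $T_j$ are at least $T$. Given data with $T>t_*$, Markov's inequality bounds the probability of this by $\beta/2$. So it suffices to prove \eqref{eq:goal}.

\paragraph{The mean in one stratum.}
Let $\eps_z=\|p_{X,Y|z}-p_{X|z}p_{Y|z}\|_1\le2$ and $\lambda_z=np_Z(z)$. Lemma~\ref{lem:dist} gives $\sum_z\lambda_z\eps_z\ge n\eps$. For the counts in Proposition~\ref{prop:mean},
\[
\sum_q\Big\{1+\frac{m_1(\tilde x+2)}\sigma\Big\}\le\ell_1+m_1+2\ell_1\le4\ell_1,
\]
and similarly for columns. Thus $J$ sums to at most $16k$ over the cells. Also $\sum_{q,r}(\tilde a+2)\le\sigma+2k\le2\kappa k$. Applying Cauchy--Schwarz over the cells gives, for $\sigma_z\ge4$,
\begin{equation}\label{eq:stratum}
\mE[t_{w_1}(D_z)\mid\sigma_z]\ge\frac{\sigma_z\omega_z\eps_z^2}{16k},\qquad
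\mE[t_{w_2}(D_z)\mid\sigma_z]\ge\frac{\sigma_z^2\eps_z^2}{18k\kappa_z}.
\end{equation}

\paragraph{Summing over strata.}
Suppose first that the strata with $\lambda_z>8$ contribute at least $n\eps/2$ to $\sum_z\lambda_z\eps_z$. For these strata $\mE[\sigma_z\one(\sigma_z\ge4)]\ge\lambda_z-3\ge\lambda_z/2$. Hence $\sum_z\sigma_z\eps_z\one(\sigma_z\ge4)$ has mean at least $n\eps/4$. By \eqref{eq:w} and the definition of $\kappa$,
\[
\sum_{z:\sigma_z\ge4}\frac{\sigma_z}{\omega_z}\le d+\sqrt{\frac{nd}{\ell_2}}+\frac n{\sqrt k}=\sqrt d\,\Xi,\qquad k\sum_z\kappa_z\le2dk+n .
\]
Cauchy--Schwarz over $z$ in \eqref{eq:stratum}, followed by Jensen's inequality, yields
\begin{equation}\label{eq:heavy}
\mE T_{w_1}\gtrsim\frac{\tau\sqrt d}{\Xi},\qquad \mE T_{w_2}\gtrsim\tau\wedge n\eps^2 .
\end{equation}
Otherwise the strata with $\lambda_z\le8$ contribute at least $n\eps/2$. We may assume $n\ge16$, and then $\mP(\sigma_z=4)\gtrsim\lambda_z^4$ for these strata. Using $\eps_z^2\ge\eps_z^4/4$ and H\"older's inequality,
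\begin{equation}\label{eq:light}
\mE T_{w_1}\gtrsim\frac1k\sum_{z:\lambda_z\le8}(\lambda_z\eps_z)^4\gtrsim\frac{(n\eps)^4}{kd^3}=\tau\Big(\frac{n\eps}d\Big)^2 .
\end{equation}

\paragraph{Conclusion.}
For the first statement, put $L'=L\vee L^2/d$. Conditions (I) and (II) hold with $L'$ in place of $L$ and with large constants. By \eqref{eq:heavy} and \eqref{eq:light}, $\mE T_{w_1}$ is at least a large multiple of $\sqrt{(n\wedge d)L'}$. Since $n\ge L$, this square root is at least $L$, and \eqref{eq:goal} follows.

For the second statement, $L\ge d$ and (III) give $n\eps\ge32d$. The strata with $\lambda_z\le8$ contribute at most $16d$, so \eqref{eq:heavy} holds. The condition $n\ge C(N_4\vee N_5)$ makes $n\eps^2$ a large multiple of $\sqrt{dkL}+L$ and makes $\tau$ a large multiple of $L$. By (II), $\tau$ is also a large multiple of $\Xi\sqrt L$. This proves \eqref{eq:goal}.

For the third statement, replace $\alpha$ by $\alpha/2$, which at most doubles $L$ and $N(L)$. Apply the first statement if the new $L$ is at most $d$, and the second otherwise. \qed

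\subsection{Proof of Theorem~\ref{thm:lower}}
Suppose that a test based on $n$ observations has errors $(\alpha,\beta)$. We prove (I)--(III). Put $\gamma=2^{11}\eps$, and take $\eps_0$ small enough that $\gamma\le1/2$. Cells not mentioned below have mean zero.

We use the following standard fact. If a test separates two laws $P_0,P_1$ with errors $(\alpha,\beta')$, where $\beta'\le5\beta/4$, then
\begin{equation}\label{eq:two}
\KL(P_1\|P_0)+\KL(P_0\|P_1)\gtrsim L .
\end{equation}
Indeed $\alpha+\beta'\le5/8$, so Pinsker's inequality and data processing give
\[
\KL(P_1\|P_0)\ge\max\{2(3/8)^2,\ (3/8)\log(1/\alpha)-\log2\}\gtrsim\log(1/\alpha).
\]
The other direction gives $\log(1/\beta)$ in the same way.

\paragraph{Step 1: condition (III).}
On $[2]\times[2]\times\{1\}$, compare the uniform law with $\{1+\gamma(-1)^{q+r}\}/4$. The latter lies in $\mathcal P_1(\eps)$ by Lemma~\ref{lem:dist}, and both divergences are $O(\gamma^2)$ per observation. Thus \eqref{eq:two} gives (III). Decreasing $\eps_0$, we may now assume that $n\ge4C_*L$.

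\paragraph{Step 2: $n\gtrsim N_4$.}
Take $K=d\lfloor\ell_1/2\rfloor\lfloor\ell_2/2\rfloor\ge dk/9$ disjoint $2\times2$ blocks, arranged as a grid in each stratum. If $K<C_*L$, then $N_4\lesssim N_5$ and we are done. Otherwise let each block be a unit, with means $\mu\{1+\gamma\zeta(-1)^{q+r}\}/4$ for $\mu=2n/K$ and a uniform sign $\zeta$. The null prior sets $\gamma=0$. Lemma~\ref{lem:red} applies with $\bar\Delta=\mu\gamma$. Since
\[
\KL(Q\|P)\le\log\{1+\chi^2(Q\|P)\}=\log\cosh(\mu\gamma^2)\le\mu^2\gamma^4/2,
\]
we obtain $n^2\eps^4/(dk)\gtrsim L$, as required.

\paragraph{Step 3: condition (II) for $n\ge d$.}
If $n\ge d\ell_1$, then $\Xi\asymp n/\sqrt{dk}$ and Step 2 suffices. Otherwise let $m=n/d$ and $g=1\vee\lfloor m/2\rfloor\in[m/4,m]$. We use block units of mass $2n/K$ each. Take $\bar\Delta=2n\gamma/K$. A unit drawn from the alternative prior contributes to $\Delta(\Lambda)$ the amount $\bar\Delta$ times the fraction of its blocks whose two groups are flat. This fraction has mean at least $1/4$, so both numbered assumptions of Lemma~\ref{lem:red} hold.

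\emph{Case $d\ell_2\le n<d\ell_1$.} Here $\Xi\asymp\sqrt{n/\ell_2}$. Stack $g$ units in each stratum, on disjoint rows and the same columns. Each has one row group of size $h_1=2\lfloor\ell_1/(2g)\rfloor\ge\ell_1/(2g)$ and $g_2=\lfloor\ell_2/2\rfloor$ plain column groups, with $\mu=2m/(gg_2)\le8/g_2$. Under the null prior every row is uniform over the columns used, so CI holds. Since $K=dg\ge n/4\ge C_*L$, Lemmas~\ref{lem:red} and~\ref{lem:block} give
\[
L\lesssim\frac{dm^3\eps^4}{\ell_1^2\ell_2}=\frac{\tau^2\ell_2}n .
\]

\emph{Case $d\le n<d\ell_2$.} Here $\Xi\asymp\sqrt d$, so (II) amounts to $n\gtrsim N_2$. If $d<C_*L$, then $N_2\lesssim N_4$. Otherwise let each stratum be a unit, with $g_1=g_2=g$ random groups of sizes $h_i=2\lfloor\ell_i/(2g)\rfloor\ge\ell_i/(2g)$ and $\mu=2m/g^2\le8/g$. The null prior makes each slice a product. The same lemmas give
\[
L\lesssim\frac{dm^4\eps^4}{k^2}=\frac{\tau^2}d .
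\]

\paragraph{Step 4: condition (I).}
If $d<2C_*L$, then $N_1\lesssim N_4$. If $\lambda:=n\gamma/d>1$, then $n\ge d$, and (II) implies (I). So assume $d\ge2C_*L$ and $\lambda\le1$.

Place a fixed mass $2n$ on one cell of the last stratum, and let the other $K=d-1$ strata be units. Put $h_i=2\lfloor\ell_i/2\rfloor$ and $p_*=(n\wedge d)/(2d)$. Under either prior, with probability $p_*$ a unit is the product of two independent spiked laws on $[h_1]$ and $[h_2]$, and so has mass one. Otherwise its means are
\[
\frac\lambda{h_1h_2}\Big\{1+\frac{\theta_1\xi(q)+\theta_2\xi'(r)}2\Big\},
\]
with independent balanced vectors $\xi,\xi'$. The pair $(\theta_1,\theta_2)$ is uniform on $\{(1,0),(0,1)\}$ under the null prior, and uniform on $\{(0,0),(1,1)\}$ under the alternative prior.

Only $(1,1)$ gives a non-product slice, and it contributes $\bar\Delta=\lambda/4$ to $\Delta(\Lambda)$. Under the mixture this has probability $(1-p_*)/4\ge1/8$, and $K\bar\Delta\ge n\gamma/8=256\,n\eps$. The number of spiked units is binomial with mean at most $n/2$, so it exceeds $n$ with probability at most $\exp(-n/6)$. Outside that event $|\Lambda|\le4n$. Hence Lemma~\ref{lem:red} applies.

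List the points of a unit in random order. For $j$ points with rows $u$ and columns $u'$, expanding the product of the means gives
\[
(Q-P)(j,u,u')=\frac{1-p_*}2\,\frac{\exp(-\lambda)\lambda^j}{j!}\sum_{I,I'}2^{-|I|-|I'|}\,h_1^{-j}\phi_I(u)\,h_2^{-j}\phi_{I'}(u').
\]
The sum is over disjoint \emph{nonempty} $I,I'\subseteq[j]$, because each $\theta_i$ has the same law under both priors. It vanishes for $j\le3$, since then $I$ or $I'$ is a singleton. Its coefficients sum to at most $2^j$. The spiked units give $P(j,u,u')\ge p_*\exp(-1)R(u)R(u')/j!$. By Lemma~\ref{lem:hide} and the triangle inequality,
\[
\KL(Q\|P)\le\chi^2(Q\|P)\lesssim\sum_{j\ge4}\frac{\lambda^{2j}\,4^j\,81^j}{p_*\,j!\,(h_1h_2)^2}\lesssim\frac{\lambda^8}{p_*k^2}.
\]
Therefore $(n\wedge d)L\lesssim(d\lambda^4/k)^2$, which is (I).

\paragraph{Step 5: condition (II) for $n<d$.}
Here $\Xi\asymp\sqrt d$, and (I) gives $\tau\gtrsim(d/n)^2\sqrt{nL}\ge\sqrt{dL}$. \qed

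\subsection{Proof of Proposition~\ref{prop:mean}}\label{app:mean}
For a cell $(q,r)$, let
\[
\psi_{ii'}=\{\one(X_i=q)-\one(X_{i'}=q)\}\{\one(Y_i=r)-\one(Y_{i'}=r)\}.
\]
Say that an observation has type $a$, $b$, $c$ or $f$ according to the entry of the collapsed table in which it lies. Then $\psi_{ii'}$ equals $1$ for the types $\{a,f\}$, equals $-1$ for $\{b,c\}$, and is zero otherwise.

A quadruple with $\psi_{i_1i_2}\psi_{i_3i_4}\ne0$ has two members in row $q$, two in column $r$, and two, one or none in the cell. The numbers of ordered quadruples of these three kinds are $4A_0$, $8A_1$ and $4A_2$, with signs $+,-,+$. Thus
\[
t_w(D)=\frac{\sigma^2}{4(\sigma)_4}\sum_{q,r}\ \sum_{i_1,\dots,i_4\ \mathrm{distinct}}\psi_{i_1i_2}\psi_{i_3i_4}\,w(\tilde a+2;\tilde x+2,\tilde y+2,\sigma),
\]
where the counts $\tilde a,\tilde x,\tilde y$ omit the quadruple. Swapping $Y_{i_1}$ and $Y_{i_2}$ changes the sign of a summand, so the permutation mean is zero. For i.i.d.\ data the three factors are independent, and $\mE\psi_{ii'}=2\{p_{X,Y}(q,r)-p_X(q)p_Y(r)\}$. This gives the stated mean.

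Finally, $\psi_{ii'}=\phi_{ii'}(qr)+\phi_{i'i}(qr)$ in the notation of \citet{KNBW}, and $J$ is their weight $(1+b_q)(1+b_r')$. So the display with $w=w_1$ is their $\sigma\omega U_W^{\boldsymbol b}(D)$. \qed

\subsection{Proof of Proposition~\ref{prop:chi}}
Let $Z$ be uniform. In every stratum, give the cells $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$ the probabilities $0$, $1/5$, $1/5$, $3/5$. Then $\Delta(p)=4/25$, so $p\in\mathcal P_1(1/25)$.

Let $T$ be either statistic and let $T_1$ be a permuted copy. A stratum contributes nothing to $T_1-T$ if it has at most two observations, or if $X$ or $Y$ is constant in it. Each stratum contributes $O(\sigma_z)$ in absolute value. So the strata with $\sigma_z\ge4$ contribute $O_P(n^4/d^3)=o_P(n^3/d^2)$ in total.

Let $M$ be the number of remaining strata, each of which has three observations. The number of strata with $\sigma_z\ge3$ has mean asymptotic to $n^3/(6d^2)$. Its variance is at most its mean, because multinomial counts are negatively associated \citep{JP}. It follows that $Md^2/n^3$ converges in probability to a positive constant.

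In such a stratum, one observation has the minority value of $X$ and one has the minority value of $Y$. Both statistics take one of two fixed values, and the larger occurs when these are the same observation. After permutation this has probability $1/3$. In the data it has conditional probability
\[
\frac{6(1/5)^3}{6(1/5)^3+6(1/5)^2(3/5)}=\frac14 .
\]
By the law of large numbers, $(T_1-T)/M$ converges in probability to a positive constant. Rejection requires at least $(1-\alpha)(B+1)$ of the $T_j$ to be smaller than $T$. By Markov's inequality, its probability is at most $\mP(T_1<T)/(1-\alpha)$, which tends to zero. \qed

\subsection{Proof of Lemma~\ref{lem:self}}
Fix $w\in\{w_1,w_2,w_3\}$ and $\sigma\ge4$. Cells with $x\le1$ or $y\le1$ contribute zero before and after a deletion, so all sums below are over cells with $x,y\ge2$. For such a cell, let $t_{qr}$ be its contribution to \eqref{eq:tw}, and put
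\[
W=w(a),\qquad \nu=(1\wedge e)(a+e),\qquad
S=\nu+\begin{cases}(a)_2,&e<1,\\ (a-e)^2,&e\ge1.\end{cases}
\]
Note that $\nu\le S\le2(a+e)^2$. For the deleted observation $i$, put
\[
\eta=\frac1\sigma+\frac{\one(X_i=q)}x+\frac{\one(Y_i=r)}y+\frac{\one(X_i=q,Y_i=r)}{1+a+e}.
\]
We first prove that, for universal $c_0,C_0>0$,
\begin{equation}\label{eq:cell}
t_{qr}\ge W(c_0S-C_0\nu),\qquad |\delta_it_{qr}|\lesssim\eta\,W(a+e)\sqrt S .
\end{equation}

\paragraph{The weights.}
Call a positive quantity \emph{stable} if the deletion multiplies it by $\exp(O(\eta))$. Sums, products and reciprocals of a bounded number of stable quantities are stable. The quantities $x,y,\sigma,m_1,m_2$ are stable, and so is $\rho_\sigma=\sigma^2/(\sigma)_4$. Here we set $\rho_3=1$, which is harmless because all $A_j$ vanish when $\sigma=3$.

Each of our weights has the form $w(j)=F\cdot(j+H)^\theta$, where $\theta\in\{-1,0,1\}$, $F$ and $H$ are stable, and $H\ge1\vee e$ by \eqref{eq:w}. Since $a+H\ge(1+a+e)/2$, the quantities $a+j+H$ are stable for $j=0,1,2$. Hence $W_j=\rho_\sigma w(a+j)$ is stable, and $W_j\asymp W/\sigma^2$. Each difference $W_1-W_0$, $W_2-W_1$ is either zero or, up to sign, a stable quantity of size $O(W/\{\sigma^2(1+a+e)\})$. In this notation
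\[
t_{qr}=A_0W_0-2A_1W_1+A_2W_2 .
\]

\paragraph{The counts.}
Let $\bar S=(a)_2+ae+e^2$. Since $f\le\sigma$ and $bc\le xy=e\sigma$, we have $A_0\le\sigma^2(a)_2$, $A_1\le\sigma^2ae$ and $A_2\le\sigma^2e^2$. According to the type of the deleted observation, the changes are
\[
\begin{array}{c|ccc}
\text{type}&\delta_iA_0&\delta_iA_1&\delta_iA_2\\\hline
a&2(a-1)(f)_2&bcf&0\\
b&0&acf&2(b-1)(c)_2\\
c&0&abf&2(c-1)(b)_2\\
f&2(a)_2(f-1)&abc&0
\end{array}
\]
For type $b$ use $b\le x$ and $c\le y=e\sigma/x$, and argue symmetrically for type $c$. For type $a$ use $(a-1+e)(1+a+e)\lesssim\bar S$, which holds as $a\ge1$. In all four cases we obtain
\begin{equation}\label{eq:A}
A_j\le\sigma^2\bar S,\qquad |\delta_iA_j|\lesssim\eta\,\sigma^2\bar S .
\end{equation}

\paragraph{Cells with $e<1$.}
Here $S=\bar S$. By \eqref{eq:A} and stability, $|\delta_it_{qr}|\lesssim\eta WS\lesssim\eta W(a+e)\sqrt S$. Next, $x,y\ge2$ and $xy<\sigma$ imply $x+y\le2+xy/2<2+\sigma/2$. So if $a\ge2$, then $f>\sigma/2$ and $A_0\ge\sigma^2(a)_2/8$. Together with $A_1\le\sigma^2\nu$, this proves \eqref{eq:cell}.

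\paragraph{Cells with $e\ge1$.}
Here $\nu=a+e$, $\bar S\le\nu^2$ and $|a-e|+1\le2\sqrt S$. With $\Phi=A_0-2A_1+A_2$, write
\[
t_{qr}=W_1\Phi+A_0(W_0-W_1)+A_2(W_2-W_1).
\]
By \eqref{eq:A}, the last two terms are $O(W\nu)$ and change by $O(\eta W\nu)$. Since $af-bc=\sigma(a-e)$,
\[
\Phi=\sigma^2(a-e)^2-af(a+f-1)-bc(b+c-1).
\]
Thus $\sigma^2(S-2\nu)\le\Phi\le\sigma^2S$ and $|\Phi|\le\sigma^2S$, which gives the first part of \eqref{eq:cell}.

The table shows that $\delta_i\Phi$ equals $2f\{(a-1)(f-1)-bc\}$ for type $a$ and $2c\{(b-1)(c-1)-af\}$ for type $b$. For types $f$ and $c$, the prefactors $2f$ and $2c$ become $2a$ and $2b$. Each expression in braces is at most $\sigma(|a-e|+1)$ in absolute value, and each prefactor is $O(\eta\sigma(a+e))$. Hence $|\delta_i\Phi|\lesssim\eta\sigma^2(a+e)\sqrt S$. Stability of $W_1$ completes the proof of \eqref{eq:cell}.

\paragraph{Summing over cells.}
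Put $M_{qr}=W(a+e)\sqrt S$, and set it to zero for the excluded cells. By \eqref{eq:cell}, for an observation $i$ in cell $(q,r)$,
\[
|\delta_it_w|\lesssim\frac1\sigma\sum_{q',r'}M_{q'r'}+\frac1x\sum_{r'}M_{qr'}+\frac1y\sum_{q'}M_{q'r}+\frac{M_{qr}}{1+a+e}.
\]
The sum of $a+e$ is at most $2\sigma$ over the table, $2x$ over a row and $2y$ over a column. By \eqref{eq:w}, all three weights satisfy $W(1+a+e)\le9$. So $M_{qr}\lesssim a+e$, and therefore $|\delta_it_w|\lesssim1$.

By Cauchy--Schwarz, the $x$ observations in row $q$ contribute through the second term
\[
x\Big(\frac1x\sum_{r'}M_{qr'}\Big)^2\le2\sum_{r'}W^2(a+e)S
\]
to the sum of squares. The first and third terms are handled in the same way, and the fourth is immediate. Thus
\begin{equation}\label{eq:sq}
\sum_i(\delta_it_w)^2\lesssim\sum_{q,r}W^2(a+e)S .
\end{equation}

\paragraph{The pair $(t_{w_2},t_{w_2})$.}
Here $W(a+e)\le1$. By \eqref{eq:cell} and \eqref{eq:sq}, the sum of squares is at most $C(t_{w_2}+C_0\sum W\nu)$. We have $W\nu\le1$, so $\sum W\nu\le k$. We also have $W\nu\le(a+e)\sigma/(\omega^2\kappa)$. By \eqref{eq:w} and $\kappa\ge1\vee(\sigma d/n)$,
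\[
\sum W\nu\le\frac{2\sigma^2}{\omega^2\kappa}\le2\Big(1+\frac\sigma{\ell_2}+\frac{\sigma n}{dk}\Big).
\]

\paragraph{The pair $(t_{w_1},t_{w_3})$.}
For both weights, the right side of \eqref{eq:sq} is $O(\sum w_3(a)S)$. Choose a universal $C_1$ such that $a\ge C_1(1+e)$ implies $C_0\nu\le c_0S/2$. This is possible because then $\nu\le2a$ and $S\ge a^2/4$. In the remaining cells, \eqref{eq:w} gives
\[
w_3(a)\,\nu\lesssim w_1^2\,e(a+e)\le(a+e)/\sigma,
\]
and these terms sum to $O(1)$. Now \eqref{eq:cell} yields $(c_0/2)\sum w_3(a)S\le t_{w_3}+C$. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}
Let $\Sigma=2V+T'$, which is nonnegative by \eqref{eq:vb}. We claim that in both settings, for $U\in\{T,T'\}$ and $|\lambda|$ at most a universal constant,
\begin{equation}\label{eq:ent}
\Ent(\exp(\lambda U))\le C_2\lambda^2\,\mE[\Sigma\exp(\lambda U)] .
\end{equation}
For i.i.d.\ data this follows from \eqref{eq:lsi1} and \eqref{eq:vb}, with $F=\lambda U$ and with $F_i$ its value after observation $i$ is deleted.

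For local permutations, use subadditivity of entropy over strata and apply \eqref{eq:lsi2} in each stratum with $\sigma\ge4$. Let $\bar F$ be the value of $F=\lambda U$ after the pairs in positions $i$ and $j$ are deleted. It is unchanged by the swap, and both $|F-\bar F|$ and $|F^{ij}-\bar F|$ are at most one for small $|\lambda|$. Therefore
\[
\mE\big[(F-F^{ij})(\exp F-\exp F^{ij})\big]\lesssim\mE\big[(F-\bar F)^2\exp F\big].
\]
Delete $i$ first and then $j$, and apply \eqref{eq:vb} to $D$ and to $D\setminus i$. Since $t'(D\setminus i)\le t'(D)+C$ and $v\ge1$ is nondecreasing,
\[
\frac1\sigma\sum_{i\ne j}(F-\bar F)^2\lesssim\lambda^2\{2v(\sigma)+t'(D)\}.
\]
Summing over strata proves \eqref{eq:ent}.

The rest is the entropy method \citep[Chapter~6]{BLM}. Let $\Psi(\lambda)=\log\mE\exp(\lambda\Sigma)$. With $U=T'$, \eqref{eq:ent} reads $(\Psi(\lambda)/\lambda)'\le C_2\Psi'(\lambda)$. Integrating gives $\Psi(\lambda_0)\le2\lambda_0\mE\Sigma$ for a small universal $\lambda_0>0$. The variational formula for entropy then gives
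\[
\mE[\Sigma\exp(\lambda T)]\le\lambda_0^{-1}\Ent(\exp(\lambda T))+2\,\mE\Sigma\;\mE\exp(\lambda T).
\]
Insert this in \eqref{eq:ent} with $U=T$. For small $|\lambda|$ we get $\Ent(\exp(\lambda T))\le4C_2\lambda^2\,\mE\Sigma\;\mE\exp(\lambda T)$. A second integration yields $\log\mE\exp\{\lambda(T-\mE T)\}\le4C_2\lambda^2\,\mE\Sigma$, and Chernoff's bound finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:dist}}
The array with slices $\Pi p_z$ lies in $\mathcal P_0$, which gives the upper bound. The map $\Pi$ multiplies the row sums by the column sums and divides by the total. Its derivative at a nonzero nonnegative matrix has three terms, each of $L_1$ operator norm at most one. So $\Pi$ is $3$-Lipschitz on nonnegative matrices. If $p'\in\mathcal P_0$, then $\Pi p'_z=p'_z$, and hence $\|p_z-\Pi p_z\|_1\le4\|p_z-p'_z\|_1$. Summing over $z$ gives the lower bound. \qed

\subsection{Proof of Lemma~\ref{lem:red}}
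Order the Poisson points at random and apply the test to the first $n$, accepting if there are fewer than $n$. The latter event has probability at most $\exp(-n/4)$. Under the mixture, Hoeffding's inequality gives $\Delta(\Lambda)\ge K\bar\Delta/16\ge16n\eps$, except with probability $\exp(-K/128)$. If also $|\Lambda|\le4n$, then $\Lambda/|\Lambda|\in\mathcal P_1(\eps)$ by Lemma~\ref{lem:dist}.

For large $C_*$, the three exceptional probabilities total at most $\beta/4$. So $P^{\otimes K}$ and $\bar Q^{\otimes K}$, where $\bar Q=(P+Q)/2$, can be separated with errors $(\alpha,5\beta/4)$. Convexity gives $\KL(\bar Q\|P)\le\KL(Q\|P)/2$, and
\[
\KL(P\|\bar Q)\le\sum\frac{(P-Q)^2}{2(P+Q)}\le\sum\big(\sqrt P-\sqrt Q\big)^2\le\KL(Q\|P).
\]
The claim follows from \eqref{eq:two}. \qed

\subsection{Proof of Lemma~\ref{lem:hide}}
Symmetry gives $\phi_I=0$ when $|I|=1$. If $n_v$ counts the occurrences of $v$ in $u$, then
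\[
R(u)=(2h)^{-j}\,h^{-1}\sum_{v\in[h]}(1+h)^{n_v}.
\]
Thus $R(u)\ge(2h)^{-j}$ always, and $R(u)\ge h(2h)^{-j}$ if $u$ has a repeated entry. The proportion of $u$ with a repeated entry is at most $j^2/(2h)$.

If $u$ has no repeated entry, then $\phi_I(u)$ depends only on $s=|I|$; call it $\phi_s$. For $s\ge2$, multiplying $\sum_v\xi(v)=0$ by $\xi(1)\cdots\xi(s-1)$ and taking expectations gives
\[
(s-1)\phi_{s-2}+(h-s+1)\phi_s=0 .
\]
So $|\phi_s|\le1\wedge\frac{s-1}{h-s+1}\le2j/h$. The sum in the lemma is therefore at most $2^j\{j^2/(2h^2)+4j^2/h^2\}\le9^j/h^2$. \qed

\subsection{Proof of Lemma~\ref{lem:block}}
The block totals $n_{ss'}$ are independent Poisson variables with mean $\mu$ under both priors. Order the points at random and condition on the block of each point. Under $P$, the row positions in different row groups and the column positions in different column groups are then all independent.

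Expand the likelihood ratio over subsets $I$ of the points. Averaging over the signs $\zeta_{ss'}$ removes every $I$ that has an odd number of points in some block. For the others, the term is $\gamma^{|I|}$ times one factor for each group. This factor is the posterior mean under $P$ of the product of the values of $\xi$ at the points of $I$ in that group. It is at most one in absolute value.

Consider a random group of size $h$ that contains $j$ points and meets $I$. Its factor is $h^{-j}\phi_I(u)/\{2P(u)\}$, where $P(u)\ge R(u)/2$ is the null probability of its positions $u$ and $I$ is restricted to the group. By Lemma~\ref{lem:hide}, the factor has $L_2(P)$ norm at most $3^j/h$. For a plain group this bound is trivial.

Let $j_s$ and $j'_{s'}$ count the points in row group $s$ and column group $s'$, and let $n_+=\sum n_{ss'}\one(n_{ss'}\ge2)$. At most $2^{n_+}$ sets $I$ remain, and each nonempty one contains at least two points of some block. By the triangle inequality, the conditional $\chi^2$ divergence is at most
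\[
\frac{\gamma^4}{(h_1h_2)^2}\sum_{s,s'}\one(n_{ss'}\ge2)\,4^{n_+}\,9^{j_s+j'_{s'}} .
\]
The expectation of each summand factorizes over blocks. Block $(s,s')$ contributes $\mE[\one(n_{ss'}\ge2)\,324^{n_{ss'}}]\lesssim\mu^2$. The other blocks in the same row group or column group contribute at most $\exp\{35\mu(g_1+g_2)\}\lesssim1$. The rest contribute at most $(1+C\mu^2)^{g_1g_2}\lesssim1$. Since $\KL\le\chi^2$, the lemma follows. \qed

\end{document}
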